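\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Dh}{DH}
\DeclareMathOperator{\dep}{dep}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Qo}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\partial}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Finite differences and duality algebras of multi-fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A39, 52B11; Secondary 05E45, 13H10}
\keywords{multi-fan, multi-polytope, volume polynomial, Poincar\'e
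duality algebra, Macaulay duality, finite differences}

\begin{abstract}
Ayzenberg and Masuda proved that each real Poincar\'e duality algebra
generated in degree $2$ is the algebra of a complete simplicial
multi-fan. We give a short self-contained proof. The multi-fan is
written down explicitly, and its volume function is identified by
taking finite differences. The only volume that has to be computed is
that of a parallelepiped. The same argument gives the
Ayzenberg--Masuda characterization of volume polynomials, with no
general position assumption.
\end{abstract}

\maketitle

\section{Introduction}

Pukhlikov and Khovanskii \cite{PKh} and Timorin \cite{Tim} showed how
to build a graded algebra from the volume of a simple polytope, viewed
as a polynomial in the positions of the facets. For a smooth projective
toric variety one recovers the cohomology ring. Ayzenberg and Masuda
\cite{AM} carried this construction over to the multi-fans of Hattori
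and Masuda \cite{HM}, whose cones have weights and may overlap:
\[
\left\{\parbox[c]{3.2cm}{\centering Complete simplicial multi-fans $\Delta$}\right\}
\rightsquigarrow
\left\{\parbox[c]{2.6cm}{\centering Volume polynomials $V_\Delta$}\right\}
\rightsquigarrow
\left\{\parbox[c]{3cm}{\centering Poincar\'e duality algebras $\A^*(\Delta)$}\right\}.
\]
They found that no algebra is missed, and deduced that the $g$-theorem
fails for multi-polytopes. The purpose of this note is to give a
simpler proof of their theorem.

\begin{thm}[{\cite[Thm.~10.1]{AM}}]\label{thmMain}
Let $\A^*$ be a Poincar\'e duality algebra over $\Ro$ generated by
$\A^2$. Then $\A^*\cong\A^*(\Delta)$ for some complete simplicial
multi-fan $\Delta$.
\end{thm}

The multi-fan can be described at once. Let $2n$ be the formal
dimension of $\A^*$, let $\int\colon\A^{2n}\to\Ro$ be an isomorphism,
and put $m=n+\dim\A^2$. Choose elements $x_1,\ldots,x_m$ which span
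$\A^2$ and satisfy $\sum_i i^kx_i=0$ for $0\leqslant k<n$. The rays of
$\Delta$, and the weight of the cone on an $n$-element set $I$ of rays,
are
\begin{equation}\label{eqExplicit}
\lambda(i)=(1,i,\ldots,i^{n-1})\in\Ro^n,\qquad
w(I)=\prod_{\substack{i,j\in I\\ i<j}}(j-i)\cdot\int\prod_{i\in I}x_i .
\end{equation}
We show that $V_\Delta=\frac1{n!}\int(c_1x_1+\cdots+c_mx_m)^n$. Both
sides are unchanged when the multi-polytope is translated, both are
multiplied by $2^n$ when it is doubled, and they have the same finite
differences in any $n$ distinct variables. These three facts force the
two functions to be equal.

The proof in \cite{AM}, the only earlier one known to us, first
expresses $V_\Delta$ through the index map of equivariant cohomology.
This step uses \cite[Lemmas 8.4 and 8.6]{HM} for integral data and a
limit argument for real data. The linear map $\Delta\mapsto V_\Delta$
is then shown to be injective, and its image is found by comparing
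dimensions with the homology of a skeleton of a simplex. For rays not
in general position, the comparison also uses the Cohen--Macaulay
property of matroid complexes. None of these steps is needed here. We
do not even use the theorem that the volume is a polynomial: for the
multi-fans we construct, this comes out of the proof.

Several ingredients have precedents. The square-free derivatives of
$V_\Delta$ are computed in \cite[Lemma 5.1]{AM}, following \cite{Tim}.
Hofscheier, Khovanskii and Monin \cite{HKM} obtain such derivatives for
ordinary fans from an alternating sum of polytopes equal to a
parallelepiped; see \cite{KLM} for the corresponding formulas on
triangulated spheres. Lemma \ref{lemVolume}(3) is this computation for
multi-fans. It is known from Lee's theory of stresses \cite{Lee} that a
translation-invariant \emph{polynomial} of the kind considered here is
determined by its square-free coefficients, and that these satisfy a
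balancing condition. Br\"and\'en and Leake \cite[Sec.~3]{BL} use a
closely related maximal-face argument for hereditary polynomials.
Lemma \ref{lemUnique} is a version of this uniqueness principle for
arbitrary functions. Our contribution is to apply it in that form
directly to the integral defining the volume, with the weights read off
from the polynomial to be realized.

The note is organized as follows. Section \ref{secDef} contains the
definitions, together with a proof of the known fact that the volume is
well defined. Section \ref{secBasic} establishes three properties of
the volume and shows that they determine it. In Section
\ref{secRecognizing} we invert the map $\Delta\mapsto V_\Delta$ and
deduce Theorem \ref{thmMain} and the characterization of volume
polynomials \cite[Thm.~10.6]{AM}. Statement numbers in \cite{AM} refer
to the arXiv version of September 2015.

\section{Definitions: multi-fans and multi-polytopes}\label{secDef}

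\subsection{Complete multi-fans}

Let $V$ be an oriented Euclidean space of dimension $n\geqslant1$. (The
case $n=0$ of Theorem \ref{thmMain}, where $\A^*=\Ro$, is trivial.) Let
$\lambda\colon[m]=\{1,\ldots,m\}\to V$ be any map. We call
$J\subset[m]$ \emph{independent} or \emph{dependent} according to
whether the family $(\lambda(j))_{j\in J}$ is so. A \emph{base} is an
independent set of size $n$. For $|I|=n$, let $|\det\lambda_I|$ be the
volume of the parallelepiped spanned by $(\lambda(i))_{i\in I}$. A
\emph{wall} is a hyperplane of $V$ spanned by some of the vectors
$\lambda(i)$, and a vector is \emph{generic} if it lies on no wall.

Each base is regarded as an $(n-1)$-simplex, oriented by an order of
its elements in which the vectors $\lambda(i)$ form a positive basis.

\begin{defin}[{\cite[Def.~2.8]{AM}}]\label{defFan}
A \emph{complete simplicial multi-fan} with characteristic function
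$\lambda$ is a pair $\Delta=(w,\lambda)$, where $w$ is a real function
on the $n$-subsets of $[m]$ which vanishes outside the bases, and the
chain $\sum_Iw(I)I$ is a cycle. For $n=1$ the augmented boundary map is
used.
\end{defin}

Let $L=\{l_1,\ldots,l_{n-1}\}$ be independent, and let $\rho_L\in V^*$
be the functional $\det(\,\cdot\,,\lambda(l_1),\ldots,\lambda(l_{n-1}))$.
The simplex $(l_1,\ldots,l_{n-1})$ occurs in the boundary of a base
$L\cup\{i\}$ with the sign of $\langle\rho_L,\lambda(i)\rangle$. Thus
the cycle condition says that, for every such $L$,
\begin{equation}\label{eqCycle}
\sum_{i\notin L}\sgn\langle\rho_L,\lambda(i)\rangle\,w(L\cup\{i\})=0.
\end{equation}

\subsection{Volume of a multi-polytope}

A \emph{multi-polytope} based on $\Delta$ is given by its support
parameters $c\in\Ro^m$, which specify the hyperplanes
$\langle u,\lambda(i)\rangle=c_i$ in $V^*$. Fix a generic $v\in V$, and
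for each base $I$ write $v=\sum_{i\in I}\alpha_{I,i}(v)\lambda(i)$. All
the coefficients are non-zero. The \emph{Duistermaat--Heckman function}
of the multi-polytope is
\begin{equation}\label{eqDH}
\Dh_c(u)=\sum_{I\text{ base}}w(I)\prod_{i\in I}
\Big(\ind{\langle u,\lambda(i)\rangle<c_i}-\ind{\alpha_{I,i}(v)>0}\Big),
\end{equation}
where $\ind{\cdot}$ is $1$ if the condition holds and $0$ otherwise.

Away from the hyperplanes, this is the definition of \cite[Sec.~5]{HM}
and \cite[Def.~3.3]{AM}. Indeed, the $i$-th factor equals
$-\ind{\langle u,\lambda(i)\rangle>c_i}$ if $\alpha_{I,i}>0$, and
$\ind{\langle u,\lambda(i)\rangle<c_i}$ if $\alpha_{I,i}<0$. So the
product is $(-1)^{\#\{i\,\mid\,\alpha_{I,i}>0\}}$ times the indicator
of the cone
\[
\{u\in V^*\mid \alpha_{I,i}\cdot(\langle u,\lambda(i)\rangle-c_i)>0
\text{ for all }i\in I\},
\]
which is the cone denoted $C^*(I)^+$ there.

The next lemma is due to Hattori and Masuda. It serves only to make the
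definition of volume meaningful, and we prove it for completeness.

\begin{lemma}[{\cite[Sec.~5]{HM}}]\label{lemDefined}
The function $\Dh_c$ is independent of $v$ and has bounded support.
\end{lemma}

\begin{proof}
We show that the polynomial
\[
Q_v(y_1,\ldots,y_m)=\sum_{I\text{ base}}w(I)\prod_{i\in I}
\big(y_i-\ind{\alpha_{I,i}(v)>0}\big)
\]
is independent of $v$. It suffices to let $v$ cross one wall
$\Ker=\{\rho=0\}$, towards the side $\rho>0$, at a point $z$ lying on
no other wall. Only the bases $I=L\cup\{i\}$ for which $\lambda(L)$
spans this wall are affected, and such an $I$ determines $L$. For
$j\in L$, the number $\alpha_{I,j}(z)$ is the $j$-th coordinate
$z_{L,j}$ of $z$ in the basis $\lambda(L)$ of the wall. It is non-zero
and does not depend on $i$. The remaining coefficient is
$\alpha_{I,i}(v)=\langle\rho,v\rangle/\langle\rho,\lambda(i)\rangle$,
so $\ind{\alpha_{I,i}(v)>0}$ changes by
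$\sgn\langle\rho,\lambda(i)\rangle$. Hence $Q_v$ changes by
\[
-\sum_L\ \prod_{j\in L}\big(y_j-\ind{z_{L,j}>0}\big)
\sum_{i\notin L}\sgn\langle\rho,\lambda(i)\rangle\,w(L\cup\{i\}).
\]
This is zero by \eqref{eqCycle}, since $\rho$ is a non-zero multiple of
each $\rho_L$.

If the term of $I$ in \eqref{eqDH} is non-zero at $u$, then
$\langle u,v\rangle=\sum_{i\in I}\alpha_{I,i}\langle u,\lambda(i)\rangle
\geqslant\sum_{i\in I}\alpha_{I,i}c_i$. So every generic $v$ is bounded
below on the support of $\Dh_c$. Apply this to a basis of generic
vectors and to their negatives.
\end{proof}

\begin{rem}
The coefficient of $\prod_{j\in J}y_j$ in $Q_v$ is, up to the sign
$(-1)^{n-|J|}$, the total weight of the cones of the projected
multi-fan $\Delta_J$ that contain the image of $v$. So the proof also
shows that Definition \ref{defFan} implies completeness in the original
sense of \cite{HM}.
\end{rem}

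The \emph{volume function} of $\Delta$ is
\[
V_\Delta\colon\Ro^m\to\Ro,\qquad V_\Delta(c)=\int_{V^*}\Dh_c(u)\,du,
\]
where $du$ is the Euclidean measure on $V^*$.

\subsection{Multi-fan algebras}

A finite-dimensional commutative graded algebra
$\A^*=\bigoplus_{k=0}^n\A^{2k}$ is a \emph{Poincar\'e duality algebra}
of formal dimension $2n$ if there is an isomorphism
$\int\colon\A^{2n}\to\Ro$ for which all the pairings
$\A^{2k}\times\A^{2n-2k}\to\Ro$, $(a,b)\mapsto\int ab$, are
non-degenerate.

Let $\dd_i=\dd/\dd c_i$, $\dd_J=\prod_{i\in J}\dd_i$, and
$\D=\Ro[\dd_1,\ldots,\dd_m]$ with $\deg\dd_i=2$. For a polynomial
$\Psi$ put $\Ann\Psi=\{D\in\D\mid D\Psi=0\}$. When $V_\Delta$ is a
non-zero homogeneous polynomial of degree $n$, the \emph{algebra of
$\Delta$} is
\[
\A^*(\Delta)=\D/\Ann V_\Delta .
\]
This holds whenever $w\neq0$ \cite{HM,AM}, but we shall not use that
fact.

\section{Basic properties of the volume function}\label{secBasic}

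\subsection{Finite differences of the volume}

For $u\in V^*$ put
$\lambda^\top u=(\langle u,\lambda(i)\rangle)_{i\in[m]}\in\Ro^m$. Let
$e_1,\ldots,e_m$ be the standard basis of $\Ro^m$, and let $\tau_i^t$
be the shift $(\tau_i^tF)(c)=F(c+te_i)$ of functions on $\Ro^m$. For
$J\subset[m]$ and a vector of steps $h\in\Ro^m_{>0}$ put
\[
\delta_J^h=\prod_{i\in J}(\tau_i^{h_i}-1).
\]

\begin{lemma}\label{lemVolume}
Let $\Delta=(w,\lambda)$ be a complete simplicial multi-fan. Then
\begin{enumerate}
\item $V_\Delta(c+\lambda^\top z)=V_\Delta(c)$ for all $z\in V^*$;
\item $V_\Delta(2c)=2^nV_\Delta(c)$;
\item $\delta^h_JV_\Delta=0$ if $J$ is dependent, and
$\delta^h_IV_\Delta=\dfrac{w(I)}{|\det\lambda_I|}\prod_{i\in I}h_i$ if
$I$ is a base.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqDH} we have $\Dh_{c+\lambda^\top z}(u+z)=\Dh_c(u)$ and
$\Dh_{2c}(2u)=\Dh_c(u)$. This gives (1) and (2).

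Now apply $\delta_J^h$ to \eqref{eqDH} as a function of $c$. The term
of a base $I$ depends only on the $c_i$ with $i\in I$, so it is killed
unless $J\subset I$. If $J$ is dependent, all terms are killed. If
$J=I$ is a base, one term survives, and
\[
\delta_I^h\Dh_c(u)=w(I)\prod_{i\in I}
\ind{c_i\leqslant\langle u,\lambda(i)\rangle<c_i+h_i}.
\]
The product is the indicator of a parallelepiped of volume
$\prod_{i\in I}h_i/|\det\lambda_I|$. Integrating over $u$ gives (3).
\end{proof}

\subsection{Uniqueness}

No regularity is assumed in the following lemma.

\begin{lemma}\label{lemUnique}
Suppose that a function $F\colon\Ro^m\to\Ro$ satisfies
\begin{enumerate}
\item $F(c+\lambda^\top z)=F(c)$ for all $z\in V^*$;
\item $F(2c)=2^nF(c)$;
\item $\delta^h_JF=0$ for all $h$, whenever $J$ is dependent or is a
base.
\end{enumerate}
Then $F=0$.
\end{lemma}

\begin{proof}
Suppose $F\neq0$. Choose a set $J$, possibly empty, which is maximal
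with the property that $\delta_J^hF\neq0$ for some $h$. By (3), $J$ is
independent and $|J|<n$.

For every $h$ the function $\delta_J^hF$ is a constant $g(h)$. Indeed,
by maximality it does not depend on the $c_i$ with $i\notin J$. It is
also invariant under the translations in (1), and since $J$ is
independent, one of these makes all $c_j$ with $j\in J$ equal to zero.

We compute $g(2h)$ in two ways. Evaluating at $c=0$ gives
\[
g(h)=\sum_{S\subset J}(-1)^{|J\setminus S|}F\Big(\sum_{i\in S}h_ie_i\Big),
\]
so $g(2h)=2^ng(h)$ by (2). On the other hand,
$\tau_i^{2t}-1=(\tau_i^t+1)(\tau_i^t-1)$, and $\tau_i^t+1$ doubles
constants, so $g(2h)=2^{|J|}g(h)$. Since $|J|<n$, we get $g=0$,
contrary to the choice of $J$.
\end{proof}

\section{Recognizing volume polynomials and multi-fan algebras}
\label{secRecognizing}

\subsection{The multi-fan of a polynomial}

For $u\in V^*$ let $\theta_u=\sum_i\langle u,\lambda(i)\rangle\dd_i$ be
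the derivative in the direction $\lambda^\top u$.

\begin{thm}\label{thmInverse}
Let $\lambda\colon[m]\to V$ be any map, and let
$\Psi\in\Ro[c_1,\ldots,c_m]$ be homogeneous of degree $n$. There is a
complete simplicial multi-fan $\Delta=(w,\lambda)$ with $V_\Delta=\Psi$
if and only if
\begin{itemize}
\item[(a)] $\theta_u\Psi=0$ for all $u\in V^*$;
\item[(b)] $\dd_J\Psi=0$ for all dependent $J$.
\end{itemize}
In this case $\Delta$ is unique, and its weights are
\begin{equation}\label{eqWeights}
w(I)=|\det\lambda_I|\cdot\dd_I\Psi .
\end{equation}
\end{thm}

\begin{proof}
Condition (a) means that $\Psi$ is invariant under the translations
$\lambda^\top u$. The value $\delta_J^h\Psi(c)$ is the integral of
$\dd_J\Psi$ over the box $c+\sum_{i\in J}[0,h_i]e_i$. Hence
$\dd_J\Psi=0$ if and only if $\delta_J^h\Psi=0$ for all $h$, and
\begin{equation}\label{eqPolyDiff}
\delta^h_I\Psi=\dd_I\Psi\cdot\prod_{i\in I}h_i\qquad\text{for }|I|=n.
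\end{equation}
So if $V_\Delta=\Psi$, Lemma \ref{lemVolume} gives (a), (b) and
\eqref{eqWeights}.

Conversely, assume (a) and (b), and define $w$ by \eqref{eqWeights}.
Let $L$ be independent of size $n-1$. The number
$\langle\rho_L,\lambda(i)\rangle$ is zero for $i\in L$, and has
absolute value $|\det\lambda_{L\cup\{i\}}|$ for $i\notin L$. Therefore
\[
\sum_{i\notin L}\sgn\langle\rho_L,\lambda(i)\rangle\,w(L\cup\{i\})
=\sum_{i=1}^m\langle\rho_L,\lambda(i)\rangle\,\dd_i\dd_L\Psi
=\dd_L\theta_{\rho_L}\Psi=0 .
\]
Thus $\Delta=(w,\lambda)$ is complete. By Lemma \ref{lemVolume} and
\eqref{eqPolyDiff}, the function $V_\Delta-\Psi$ satisfies the
hypotheses of Lemma \ref{lemUnique}, so it is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}}

Let $m=n+\dim\A^2$ and $\lambda(i)=(1,i,\ldots,i^{n-1})$. By
Vandermonde's formula every $n$-subset of $[m]$ is a base. Let
$x_{n+1},\ldots,x_m$ be a basis of $\A^2$. Since $\{1,\ldots,n\}$ is a
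base, there are unique $x_1,\ldots,x_n\in\A^2$ such that
\begin{equation}\label{eqRelations}
\sum_{i=1}^m\langle u,\lambda(i)\rangle x_i=0\qquad\text{for all }u\in V^*.
\end{equation}
Put $\Psi=\frac1{n!}\int(c_1x_1+\cdots+c_mx_m)^n$.

We recall the usual argument of Macaulay duality (see \cite{MS}). For a
homogeneous polynomial $q$ of degree $k\leqslant n$ in $m$ variables,
\begin{equation}\label{eqMacaulay}
q(\dd)\Psi=\frac1{(n-k)!}\int q(x)\,(c_1x_1+\cdots+c_mx_m)^{n-k}.
\end{equation}
Up to non-zero factors, the coefficients of the right-hand side are the
pairings of $q(x)$ with the monomials of degree $n-k$ in the $x_i$.
These monomials span $\A^{2n-2k}$. So, by Poincar\'e duality,
$q(\dd)\Psi=0$ if and only if $q(x)=0$. For $k>n$ both $q(\dd)\Psi$ and
$q(x)$ vanish. Hence $\Psi\neq0$, and $\dd_i\mapsto x_i$ induces an
isomorphism $\D/\Ann\Psi\cong\A^*$.

In particular, \eqref{eqRelations} gives condition (a) of Theorem
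\ref{thmInverse}. Condition (b) holds because dependent sets have more
than $n$ elements. So $\Psi=V_\Delta$ for a complete simplicial
multi-fan $\Delta$, and $\A^*(\Delta)\cong\A^*$. By \eqref{eqWeights}
and \eqref{eqMacaulay}, its weights are those of \eqref{eqExplicit}.
\qed

\begin{ex}
Let $\A^*=\Ro[y]/(y^3)$ with $\int y^2=1$. Then $n=2$, $m=3$ and
$(x_1,x_2,x_3)=(y,-2y,y)$. The weights are $w(\{1,2\})=w(\{2,3\})=-2$
and $w(\{1,3\})=2$. The lines $u_1+iu_2=c_i$ bound a triangle of area
$\frac14(c_1-2c_2+c_3)^2$, on which $\Dh_c=2$. This agrees with
$\Psi=\frac12(c_1-2c_2+c_3)^2$.
\end{ex}

The number of rays in our construction is the least possible. Indeed,
for a non-zero multi-fan the operators $\theta_u$ span an
$n$-dimensional subspace of $\Ann V_\Delta$, so
$\dim\A^2(\Delta)\leqslant m-n$. The failure of the $g$-theorem
\cite[Cor.~10.2]{AM} takes the following concrete form.

\begin{cor}
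If $\A^*$ is defined over $\Qo$, then $\Delta$ can be chosen with
primitive integral vectors $\lambda(i)$ and integral weights. In
particular, there is such a multi-fan in $\Ro^4$ with $17$ rays whose
algebra has graded components of dimensions $(1,13,12,13,1)$.
\end{cor}

\begin{proof}
Choose $x_{n+1},\ldots,x_m$ and $\int$ rational. Then the weights
\eqref{eqExplicit} are rational, and rescaling $\int$ makes them
integral. For the second claim, apply this to Stanley's example
\cite[Ex.~4.3]{St}. It is the trivial extension of
$\Qo[y_1,y_2,y_3]/(y_1,y_2,y_3)^4$ by its dual module, a Poincar\'e
duality algebra of formal dimension $8$ generated in degree $2$, with
dimensions $(1,3,6,10,0)+(0,10,6,3,1)$.
\end{proof}

\subsection{Non-general position}

Theorem \ref{thmInverse} holds for every $\lambda$, so the
characterization of all volume polynomials also follows. Let
$\Ann^2\Psi$ be the space of operators $\sum_ia_i\dd_i$ annihilating
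$\Psi$. Let $\dep(\Psi)$ be the collection of sets $I\subset[m]$ with
$|I|\leqslant n$ for which the projection $\Ann^2\Psi\to\Ro^I$,
$\sum_ia_i\dd_i\mapsto(a_i)_{i\in I}$, is not onto. We leave aside
$\Psi=0$, which is the volume polynomial of the zero multi-fan.

\begin{thm}[{\cite[Thm.~10.6]{AM}}]
A non-zero homogeneous polynomial $\Psi$ of degree $n$ equals
$V_\Delta$ for some complete simplicial multi-fan $\Delta$ if and only
if $\dim\Ann^2\Psi\geqslant n$ and $\dd_I\Psi=0$ for all
$I\in\dep(\Psi)$.
\end{thm}

\begin{proof}
Let $\Psi=V_\Delta$. Since $\Psi\neq0$, there is a base. So by Theorem
\ref{thmInverse}(a) the $\theta_u$ form an $n$-dimensional subspace of
$\Ann^2\Psi$. This subspace projects onto $\Ro^I$ for every independent
$I$. Hence each $I\in\dep(\Psi)$ is dependent, and $\dd_I\Psi=0$ by
Theorem \ref{thmInverse}(b).

Conversely, let $|I|\leqslant n$ and $I\notin\dep(\Psi)$. The
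$n$-tuples of elements of $\Ann^2\Psi$ whose projections span $\Ro^I$
form a non-empty Zariski open set. Choose a tuple
$\big(\sum_i\lambda_{i,j}\dd_i\big)_{j=1}^n$ lying in all these
finitely many sets, and put
$\lambda(i)=(\lambda_{i,1},\ldots,\lambda_{i,n})$. Then (a) holds. By
the choice of the tuple, each dependent set either belongs to
$\dep(\Psi)$ or has more than $n$ elements, so (b) holds as well.
Theorem \ref{thmInverse} now applies.
\end{proof}

\begin{rem}
The second half of the proof does not use the inequality
$\dim\Ann^2\Psi\geqslant n$. For $\Psi\neq0$ it is therefore a
consequence of the other condition.
\end{rem}

\end{document}
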